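\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\ns}{\nabla_{\!\sigma}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Derivative estimates by the maximum principle]{A maximum principle proof of Zhou's derivative estimates for degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Zhou's first and second derivative estimates for the probabilistic solution of a linear degenerate elliptic Dirichlet problem. The hypotheses are unchanged. Quasiderivatives and their moment estimates are replaced by two applications of the maximum principle, each of which treats both orders at once. The proof also lowers the bound on the growth of the Hessian from the inverse distance to the boundary to its square root.
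\end{abstract}

\maketitle

\section{Introduction and Background}

Let $D\subset\Rd$ be a bounded domain, $\sigma(x)$ a $d\times d_1$ matrix, $a=\frac12\sigma\sigma^*$, and $Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}$. Our subject is the problem
\begin{equation}\label{pde}
Lu-cu+f=0\ \text{ in }D,\qquad u=g\ \text{ on }\partial D,
\end{equation}
in which $a$ may degenerate. Let $x_t$ solve $dx_t=\sigma(x_t)dw_t+b(x_t)dt$ with initial value $x$, where $w_t$ is a $d_1$-dimensional Wiener process, and let $\tau$ be its exit time from $D$. The natural candidate for a solution is
\begin{equation}\label{prob}
u(x)=E\Big[g(x_\tau)e^{-\phi_\tau}+\int_0^\tau f(x_t)e^{-\phi_t}dt\Big],\qquad \phi_t=\int_0^tc(x_s)ds.
\end{equation}
The question is whether this function has the derivatives that appear in \eqref{pde}.

The classical theory, see Kohn--Nirenberg \cite{KN} and Oleinik--Radkevich \cite{OR}, proceeds by elliptic regularization and typically requires $c$ to be large. Krylov \cite{K88,K89} obtained more flexible conditions by introducing quasiderivatives of $x_t$. With this method Zhou \cite[Theorem 3.1]{Z} proved that $u$ is locally $C^{0,1}$ or $C^{1,1}$ when $f$ and $g$ are $C^{0,1}$ or $C^{1,1}$, with weighted estimates up to the boundary. He assumes that $a$ is non-degenerate in the normal direction on $\partial D$ and that an inequality of Krylov's type holds inside. His proof constructs first and second quasiderivatives in two overlapping regions, finds a supermartingale in each region, and bounds the moments of the quasiderivatives and their adjoint processes. The other proofs of such results known to us, for Bellman equations \cite{Z2} and for semilinear systems under stronger hypotheses \cite{DTW}, follow the same scheme.

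We prove Zhou's theorem without any of these processes. Three observations replace them.
\begin{enumerate}
\item The expression $L|u_x|^2$ contains the positive term $|\sigma^*u_{xx}|^2$, which absorbs every second derivative having a column of $\sigma$ as one of its directions. This makes the second quasiderivative unnecessary.
\item Near $\partial D$, the equation controls the derivatives of $u_x$ and $u_{xx}$ along the columns of $\sigma$ by the same derivatives of their tangential parts. So a Bernstein function with bounded weights replaces the singular quasiderivatives and their supermartingale.
\item The interior estimate loses a factor that does not depend on the width $\delta$ of the boundary strip, while the boundary estimate gains a factor $\delta^{1/4}$. One absorption therefore finishes the proof.
\end{enumerate}
Apart from calculus, we use only the solvability of smooth uniformly elliptic problems, extension of functions across a smooth boundary, and It\^o's formula.

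Several ingredients are borrowed. Adding the square of a lower order derivative is Bernstein's device, and its use with elliptic regularization goes back to Oleinik \cite{O,OR}. Recovering normal derivatives from the equation at a non-characteristic boundary is classical. The operator in the variables $(x,\xi)$ in Lemma \ref{lift} is the generator of Krylov's first quasiderivative with frozen coefficients; for his analytic work on derivative estimates of this kind see \cite{K93,K94a,K94b}. The division of $D$ into two regions and the use of a square root weight are in \cite{Z}, and the former already in \cite{K89}. Zhou remarks in \cite{Z3} that his argument for constant coefficients should have a translation into PDE language. What we add is the shorter route (1)--(3).

Section 2 contains the pointwise computations. The theorem is stated and proved in Section 3.

We end with the notation. Repeated indices are summed. For vectors, matrices and other arrays, $|\cdot|$ and $(\cdot,\cdot)$ are the Euclidean norm and inner product. The norms of $C^k(\bar D)$ and $C^{k,1}(\bar D)$ are $|\cdot|_{k,D}$ and $|\cdot|_{k,1,D}$. We write $v_x$ for the gradient, $v_{xx}$ for the Hessian, and
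\[
v_{(y)}=v_{x^i}y^i,\qquad v_{(y)(z)}=v_{x^ix^j}y^iz^j,
\]
and similarly for third derivatives; the directions are never differentiated. The columns of $\sigma$ are $\sigma^k$, and $\ns V=(V_{(\sigma^k)})_{k\le d_1}$ for any array $V$. Thus
\begin{equation}\label{rules}
\begin{gathered}
L(v\tilde v)=vL\tilde v+\tilde vLv+(\ns v,\ns\tilde v),\qquad L|V|^2=2(V,LV)+|\ns V|^2,\\
L[\Phi(v)]=\Phi'(v)Lv+\tfrac12\Phi''(v)|\ns v|^2.
\end{gathered}
\end{equation}
The value of a constant $N$ without an index can change at each occurrence.

\section{Differentiated Equations and Tangential Derivatives}

In this section $\sigma,b,c,f,u$ are smooth in $D$ and satisfy $Lu-cu+f=0$. We are also given $\psi\in C^4(\bar D)$ and $K_0\ge1$ such that, for all $i,k$,
\begin{equation}\label{K0}
|\sigma^{ik}|_{2,D}+|b^i|_{2,D}+|c|_{2,D}+|\psi|_{4,D}\le K_0.
\end{equation}
To handle both orders together, fix $m\in\{1,2\}$ and put
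\[
\begin{array}{llll}
S=u,&T=u_x,&U(x,\xi)=u_{(\xi)}(x)&\text{if }m=1,\\[2pt]
S=u_x,&T=u_{xx},&U(x,\xi)=u_{(\xi)(\xi)}(x)&\text{if }m=2.
\end{array}
\]
We assume that $|f|_{m,D}+|u|_{m-1,D}\le1$; in particular $|S|\le1$. Unless stated otherwise, constants depend only on $K_0,d,d_1$.

Differentiating the equation along a constant vector $\xi$ gives
\begin{equation}\label{d1}
(L-c)u_{(\xi)}+u_{(\sigma^k)(\sigma^k_{(\xi)})}+u_{(b_{(\xi)})}=R_1,
\end{equation}
\begin{equation}\label{d2}
\begin{aligned}
(L-c)u_{(\xi)(\xi)}&+2u_{(\xi)(\sigma^k)(\sigma^k_{(\xi)})}+u_{(\sigma^k_{(\xi)})(\sigma^k_{(\xi)})}\\
&+u_{(\sigma^k)(\sigma^k_{(\xi)(\xi)})}+2u_{(\xi)(b_{(\xi)})}=R_2,
\end{aligned}
\end{equation}
where
\[
R_1=c_{(\xi)}u-f_{(\xi)},\qquad R_2=c_{(\xi)(\xi)}u+2c_{(\xi)}u_{(\xi)}-u_{(b_{(\xi)(\xi)})}-f_{(\xi)(\xi)}.
\]
Note that $|R_m|\le N$ for $|\xi|=1$. From the equation, \eqref{d1} and \eqref{d2} we read off
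\begin{equation}\label{LST}
|LS|\le N(|\ns S|+1),\qquad |LT|\le N(|\ns T|+|T|+1).
\end{equation}
Hence, by \eqref{rules} and Young's inequality,
\begin{equation}\label{squares}
L|S|^2\ge\tfrac12|\ns S|^2-N,\qquad L|T|^2\ge-N(|T|^2+1).
\end{equation}

The first lemma will be used away from the boundary.

\begin{lemma}\label{lift}
Fix $x_0\in D$, a unit vector $\xi_0$, numbers $r,M$ and a skew-symmetric $d_1\times d_1$ matrix $Q$, with $|r|,|M|,|Q|\le K_1$. With all coefficients taken at $x_0$, set
\[
\bar\sigma=\sigma_{(\xi_0)}+r\sigma+\sigma Q,\qquad \bar b=b_{(\xi_0)}+2rb-\tfrac12Ma\xi_0,
\]
and form the vectors $\Sigma^k=(\sigma^k,\bar\sigma^k)$ and $B=(b,\bar b)$ in $\mathbb R^{2d}$. For functions $V(x,\xi)$ define $\cL V=\frac12V_{(\Sigma^k)(\Sigma^k)}+V_{(B)}$. Then at $(x_0,\xi_0)$
\[
|\cL U-cU|\le N(|\ns S|+1),\qquad N=N(K_0,K_1,d,d_1).
\]
\end{lemma}

\begin{proof}
Write $\xi$ for $\xi_0$. Skew-symmetry gives $v_{(\sigma^k)((\sigma Q)^k)}=0$ for every function $v$. If $m=1$, then $\cL U=Lu_{(\xi)}+u_{(\sigma^k)(\bar\sigma^k)}+u_{(\bar b)}$, and \eqref{d1} yields
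\[
\cL U-cU=R_1+2rLu-\tfrac12Mu_{(a\xi)}.
\]
If $m=2$, then $\cL U=Lu_{(\xi)(\xi)}+2u_{(\xi)(\sigma^k)(\bar\sigma^k)}+u_{(\bar\sigma^k)(\bar\sigma^k)}+2u_{(\xi)(\bar b)}$, and \eqref{d2} yields
\begin{align*}
\cL U-cU={}&R_2+4rLu_{(\xi)}-Mu_{(\xi)(a\xi)}-u_{(\sigma^k)(\sigma^k_{(\xi)(\xi)})}\\
&+u_{(\bar\sigma^k-\sigma^k_{(\xi)})(\bar\sigma^k+\sigma^k_{(\xi)})}.
\end{align*}
In both cases the second term is bounded by \eqref{LST}. Each later term is at most $N|\ns S|$ in absolute value, because $a\xi$ and $\bar\sigma^k-\sigma^k_{(\xi)}$ are linear combinations of the columns of $\sigma$ with bounded coefficients.
\end{proof}

The next two lemmas concern an open subset of $D$ on which $|\sigma^*\psi_x|\ge1$. There we set
\[
n=\frac{\psi_x}{|\psi_x|},\qquad P=I-nn^*,\qquad
Z=\begin{cases}Pu_x&\text{if }m=1,\\ Pu_{xx}P&\text{if }m=2.\end{cases}
\]
Thus $Z$ is the part of $T$ tangential to the level sets of $\psi$. We have $|\psi_x|\ge1/N$ and $|\sigma^*n|\ge1/N$, and the first two derivatives of $P$ are bounded by $N$.

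\begin{lemma}\label{algebra}
For every $p\in\Rd$ and every symmetric $d\times d$ matrix $H$,
\begin{equation}\label{alg}
|p|\le N\big(|Pp|+|\sigma^*p|\big),\qquad |H\sigma|\le N\big(|PH\sigma|+|\tr(aH)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\sigma^*n$. The first inequality follows from $(p,n)\alpha=\sigma^*p-\sigma^*Pp$. For the second, let $\beta=\sigma^*Hn$. Then
\[
H\sigma=PH\sigma+n\beta^*,\qquad \alpha\beta^*=\sigma^*H\sigma-\sigma^*PH\sigma.
\]
The matrix $\sigma^*H\sigma$ is symmetric and has trace $2\tr(aH)$. So the trace and the skew-symmetric part of $\alpha\beta^*$ are both bounded by $N(|PH\sigma|+|\tr(aH)|)$. Lagrange's identity
\[
|\alpha|^2|\beta|^2=(\alpha,\beta)^2+\tfrac12|\alpha\beta^*-\beta\alpha^*|^2
\]
now gives the same bound for $|\beta|$.
\end{proof}

\begin{lemma}\label{tangent}
There is a constant $\nu>0$ such that
\begin{gather}
|T|\le N\big(|Z|+|\ns S|\big),\label{TZ}\\
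L|Z|^2\ge\nu|\ns T|^2-N(|T|^2+1).\label{LZ}
\end{gather}
\end{lemma}

\begin{proof}
For $m=1$, \eqref{TZ} is the first inequality in \eqref{alg}. For $m=2$, apply that inequality to the columns of $T$, then to those of $TP$, and use $|PT|=|TP|$.

We next show that
\begin{equation}\label{gradTZ}
|\ns T|\le N\big(|\ns Z|+|T|+1\big).
\end{equation}
By \eqref{LST}, $|a^{ij}S_{x^ix^j}|\le N(|T|+1)$. Put $T^k=T_{(\sigma^k)}$. Up to an error of size $N|T|$, the array $Z_{(\sigma^k)}$ equals $PT^k$ if $m=1$ and $PT^kP$ if $m=2$. So for $m=1$, \eqref{gradTZ} is the second inequality in \eqref{alg} with $H=u_{xx}$. For $m=2$, take $H=(u_{(\zeta)})_{xx}$ with a constant vector $\zeta$, $|\zeta|\le1$. Since $H\sigma^k=T^k\zeta$, we get
\[
\sum_k|T^k\zeta|\le N\Big(\sum_k|PT^k\zeta|+|T|+1\Big).
\]
Let $\zeta$ run over the columns of $I$, and then over the columns of $P$ at the point in question. As $|PT^k|=|T^kP|$, the two resulting inequalities give \eqref{gradTZ}.

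Finally, the product rule and \eqref{LST} give $|LZ|\le N(|\ns T|+|T|+1)$. Therefore
\[
L|Z|^2\ge|\ns Z|^2-N|T|\big(|\ns T|+|T|+1\big),
\]
and \eqref{LZ} follows from \eqref{gradTZ} and Young's inequality.
\end{proof}

\section{Application to derivative estimates for the probabilistic solution}

We now adopt the setting of \cite[Section 3]{Z}. The coefficients $\sigma$, $b$ and $c\ge0$ belong to $C^2(\Rd)$, and $D$ is a bounded $C^4$ domain. A function $\psi\in C^4$ is given with
\[
\psi>0\ \text{ and }\ L\psi\le-1\ \text{ in }D,\qquad \psi=0\ \text{ and }\ |\psi_x|\ge1\ \text{ on }\partial D,
\]
and \eqref{K0} holds. For $\lambda>0$ let
\[
D_\lambda=\{x\in D:\psi>\lambda\},\qquad D^\lambda=\{x\in D:\psi<\lambda\}.
\]

\begin{assumption}\label{A1}
The minimum $\kappa$ of $(an,n)$ over $\partial D$ is positive, $n$ being the unit normal.
\end{assumption}

\begin{assumption}\label{A2}
There are a vector $\rho(x)\in\Rd$, a number $M(x)$, and a skew-symmetric $d_1\times d_1$ matrix $Q(x,y)$ linear in $y\in\Rd$, all bounded for $x\in D_\lambda$, $|y|=1$, whenever $\lambda>0$, such that for $x\in D$ and $|y|=1$
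\begin{equation}\label{IC}
\big|\sigma_{(y)}+(\rho,y)\sigma+\sigma Q(x,y)\big|^2+2\big(y,b_{(y)}+2(\rho,y)b\big)\le c+M(ay,y).
\end{equation}
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $u$ be given by \eqref{prob}.
\begin{enumerate}
\item For $f,g\in C^{0,1}(\bar D)$ we have $u\in C^{0,1}_{loc}(D)$, and a.e.\ in $D$, for all $\xi\in\Rd$,
\begin{equation}\label{e1}
|u_{(\xi)}|\le N\Big(|\xi|+\frac{|\psi_{(\xi)}|}{\sqrt\psi}\Big)\big(|f|_{0,1,D}+|g|_{0,1,D}\big).
\end{equation}
\item For $f,g\in C^{1,1}(\bar D)$ we have $u\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and a.e.\ in $D$, for all $\xi\in\Rd$,
\begin{equation}\label{e2}
|u_{(\xi)(\xi)}|\le N|\xi|\Big(|\xi|+\frac{|\psi_{(\xi)}|}{\sqrt\psi}\Big)\big(|f|_{1,1,D}+|g|_{1,1,D}\big).
\end{equation}
Moreover, $u$ solves \eqref{pde}, the equation holding a.e., and it is the only such solution in $C^{1,1}_{loc}(D)\cap C(\bar D)$.
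\end{enumerate}
The constant $N$ depends only on $K_0,d,d_1,D,\kappa$ and a bound for $\rho,Q,M$ on one set $D_\delta$, where $\delta=\delta(K_0,d,d_1,D,\kappa)>0$.
\end{theorem}

\begin{remark}
The weight in \eqref{e2} is at most $\frac32(|\xi|^2+\psi_{(\xi)}^2/\psi)$, so \eqref{e2} implies the second derivative estimate of \cite{Z}. It also gives $|u_{xx}|=O(\psi^{-1/2})$ in place of $O(\psi^{-1})$. Hence that estimate is not sharp, a point left open in \cite[Remark 3.1]{Z}.
\end{remark}

\begin{remark}
In \cite{Z} the constant is written as $N(K_0,d,d_1,D)$, but $K_0$ is enlarged twice during the proof. A rescaling of $\psi$ absorbs $\kappa$ in Lemma 3.3 there, and the bounds for $\rho,Q,M$ on an interior subdomain are absorbed in Lemma 3.4. We have only made this dependence explicit.

The second enlargement cannot be avoided, contrary to the sentence following Theorem 2.1 in the arXiv version of \cite{Z2}. To see this, let $D$ be the unit disc with points $x=(x^1,z)$, and for $0<\ve<1$ take
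\[
\sigma=\sqrt2\begin{pmatrix}1&0&0\\0&z&\ve\end{pmatrix},\quad b=(0,11z),\quad c=f=0,\quad g=z,\quad\psi=1-|x|^2.
\]
Then $L\psi\le-2$, $\kappa\ge3/4$, and $K_0$ is independent of $\ve$. Also \eqref{IC} holds with $\rho=0$, $Q=0$, $M=24\ve^{-2}$. The solution $u$ is smooth, odd in $z$, and nonnegative for $z\ge0$. The function $h=z(z^2+\ve^2)^{-1/4}$ satisfies $zh'\ge h/2$ and $(z^2+\ve^2)h''\ge-3h/2$ for $z\ge0$. So $v=h(z)\cos2x^1$ satisfies $Lv\ge0$ in $D\cap\{z>0,\ |x^1|<\pi/4\}$. On the flat sides of this set $v=0\le2u$, and on the arc $v\le\sqrt z\le2z=2u$. Hence $v\le2u$ inside, and $u_z(0)\ge\frac12\ve^{-1/2}$. This remark is not used below.
\end{remark}

The next two remarks prepare the proof.

\begin{remark}\label{normalize}
On $\partial D$ we have $|\sigma^*\psi_x|^2\ge2\kappa$. Multiplying $\psi$ by a constant depending on $\kappa$ and adjusting $K_0$, we may assume that $L\psi\le-2$ in $D$ and $|\sigma^*\psi_x|\ge3$ on $\partial D$. Let $x_0\in D$, let $R=\operatorname{dist}(x_0,\partial D)$, and put $v=R^2-|x-x_0|^2$. For large $N$ we have $L(N\psi-v)<0$ in the ball $\{v>0\}$, so $N\psi-v$ is smallest on its boundary. Thus $R^2\le N\psi(x_0)$. As the derivatives of $\sigma^*\psi_x$ are bounded, there is $\lambda_0=\lambda_0(K_0,d,d_1,D)\in(0,\frac12]$ such that $|\sigma^*\psi_x|\ge2$ in $D^{\lambda_0}$.
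\end{remark}

\begin{remark}\label{smooth}
We first prove the estimates in the \emph{smooth case}. By this we mean that $\sigma,b,c,f,g$ are infinitely differentiable, $c\ge0$, \eqref{K0} holds,
\[
L\psi\le-1\ \text{ in }D,\qquad |\sigma^*\psi_x|\ge1\ \text{ in }D^{\lambda_0},
\]
and $u\in C^\infty(D)\cap C^2(\bar D)$ solves \eqref{pde}. Inequality \eqref{IC} will be needed only in $D_{\delta_0}$, with $\delta_0$ from Lemma \ref{boundary}. The room left in Remark \ref{normalize} will let us reach the general case by approximation.
\end{remark}

We need four lemmas. The first identifies solutions with \eqref{prob} and is the only probabilistic step. The other three concern the smooth case.

\begin{lemma}\label{verify}
We have $E\tau\le\psi(x)$. If $f,g\in C(\bar D)$ and $v\in C^{1,1}_{loc}(D)\cap C(\bar D)$ solves \eqref{pde}, the equation holding a.e., then $v$ equals the right side of \eqref{prob}.
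\end{lemma}

\begin{proof}
The first claim is It\^o's formula for $\psi(x_{t\wedge\tau})$ with $t\to\infty$. Let $v^\ve$ be a mollification of $v$. Then $(L-c)v^\ve(x)+f(x)$ is an average, over $|y-x|\le\ve$, of
\[
\big(a^{ij}(x)-a^{ij}(y)\big)v_{x^ix^j}(y)+\big(b^i(x)-b^i(y)\big)v_{x^i}(y)-\big(c(x)-c(y)\big)v(y)+f(x)-f(y).
\]
So it tends to zero locally uniformly in $D$. Apply It\^o's formula to $e^{-\phi_t}v^\ve(x_t)$ up to the exit time $\tau_\lambda$ from $D_\lambda$, and let $\ve\to0$. This gives
\[
v(x)=E\Big[v(x_{\tau_\lambda})e^{-\phi_{\tau_\lambda}}+\int_0^{\tau_\lambda}f(x_t)e^{-\phi_t}dt\Big].
\]
As $\lambda\downarrow0$ we have $\tau_\lambda\uparrow\tau$, and dominated convergence applies.
\end{proof}

\begin{lemma}\label{strip}
Let $0<\delta<\lambda\le\lambda_0$, $s=\psi+\delta$ and $A\ge0$. If $W\ge0$ is $C^2$ in $D^\lambda$, continuous on its closure, and $LW\ge-\frac1{16}s^{-2}W-A$, then
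\[
\sup_{D^\lambda}\frac W{\sqrt s}\le\max_{\partial D^\lambda}\frac W{\sqrt s}+\frac{16A}{\sqrt\delta}.
\]
\end{lemma}

\begin{proof}
By \eqref{rules}, $L\sqrt s\le-\frac18s^{-3/2}$. If $W/\sqrt s$ attains its maximum $\mu$ at a point of $D^\lambda$, then $W-\mu\sqrt s$ has a zero maximum there, and
\[
0\ge LW-\mu L\sqrt s\ge\tfrac1{16}s^{-2}W-A.
\]
Since $\delta\le s\le1$, it follows that $\mu\le16A/\sqrt\delta$.
\end{proof}

In the next two lemmas we use the notation of Section 2 and assume that
\begin{equation}\label{unit}
|f|_{m,D}+|g|_{m,D}+|u|_{m-1,D}\le1.
\end{equation}

\begin{lemma}\label{boundary}
There are constants $0<\delta_0<\lambda\le\lambda_0$ and $N$, depending only on $K_0,d,d_1,\lambda_0$, such that $X=\sup_{D_{\delta_0}}|T|$ satisfies
\begin{equation}\label{bdry}
\max_{\{\psi=\delta_0\}}|T|\le\frac X{2\sqrt d}+N,\qquad |Z|+\sqrt\psi\,|T|\le N(X+1)\ \text{ in }D^\lambda.
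\end{equation}
\end{lemma}

\begin{proof}
First, $|Z|\le N$ on $\partial D$. For $m=1$ this holds because $Z=Pg_x$ there. For $m=2$ and $x_0\in\partial D$, we have $(u-g)_x(x_0)=\gamma\psi_x(x_0)$ with $|\gamma|\le N$, by \eqref{unit}. The function $u-g-\gamma\psi$ vanishes on $\partial D$ and has zero gradient at $x_0$. So its tangential Hessian vanishes at $x_0$, that is, $Z=P(g_{xx}+\gamma\psi_{xx})P$.

Now let $0<\delta<\lambda\le\lambda_0$, and in $D^\lambda$ put
\[
s=\psi+\delta,\qquad \theta=\frac{\lambda^2\psi}{s},\qquad q=\frac{\lambda^2}{s^2}.
\]
Then $0\le\theta\le1$, $\frac14\le q\le\delta^{-2}$ and $|L\theta|+|\ns\theta|^2\le Nq$. Here, and until $\lambda$ is fixed, constants are independent of $\lambda$ and $\delta$. By \eqref{rules}, \eqref{squares} and Young's inequality,
\begin{align*}
L(\theta|T|^2)&\ge-N(|T|^2+1)-|L\theta||T|^2-2|\ns\theta||T||\ns T|\\
&\ge-\nu|\ns T|^2-Nq(|T|^2+1).
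\end{align*}
Adding \eqref{LZ} and then using \eqref{TZ}, we find a constant $N_0$ with
\[
L\big(|Z|^2+\theta|T|^2\big)\ge-N_0q\big(|Z|^2+|\ns S|^2+1\big).
\]
Hence, by \eqref{squares}, the function
\[
W=|Z|^2+\theta|T|^2+2N_0\delta^{-2}|S|^2
\]
satisfies $LW\ge-N_0\lambda^2s^{-2}W-N\delta^{-2}$. Fix $\lambda$ so that $N_0\lambda^2\le\frac1{16}$.

Let $X_\delta=\sup_{D_\delta}|T|$. On $\partial D$ we have $\theta=0$, so $W\le N\delta^{-2}$. On $\{\psi=\lambda\}$ we have $W\le2X_\delta^2+N\delta^{-2}$ and $s\ge\lambda$. Lemma \ref{strip} therefore gives
\begin{equation}\label{key}
|Z|^2+\frac\psi{\psi+\delta}|T|^2\le N\sqrt{\psi+\delta}\,\big(X_\delta^2+\delta^{-5/2}\big)\quad\text{in }D^\lambda,
\end{equation}
with $N$ independent of $\delta$. In particular $|T|\le N\delta^{1/4}X_\delta+N\delta^{-1}$ on $\{\psi=\delta\}$. Choosing $\delta=\delta_0$ small yields the first inequality in \eqref{bdry}, and \eqref{key} then yields the second. We make the same choices for both values of $m$.
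\end{proof}

\begin{lemma}\label{interior}
Let $\delta>0$. Suppose that \eqref{IC} holds, with $|\rho|,|Q|,|M|\le K_1$, for $x\in D_\delta$ and $|y|=1$. Then
\[
\sup_{D_\delta}|T|\le\sqrt d\max_{\{\psi=\delta\}}|T|+N,\qquad N=N(K_0,K_1,d,d_1).
\]
\end{lemma}

\begin{proof}
Let $\Phi=1-e^{-\Lambda\psi}$ and $v=K\Phi-|S|^2$, with positive constants $\Lambda$ and $K$ to be chosen. Let $\mu$ be the maximum of $|U(x,\xi)|-v(x)$ over $x\in\bar D_\delta$, $|\xi|=1$. Suppose it is attained at $(x_0,\xi_0)$ with $x_0\in D_\delta$. Changing the signs of $u,f,g$ if necessary, we have $U(x_0,\xi_0)=v(x_0)+\mu\ge0$. By homogeneity in $\xi$, the function
\[
V=U-(v+\mu)|\xi|^m
\]
is nonpositive on $D_\delta\times\Rd$, and it vanishes at $(x_0,\xi_0)$.

Take $\cL$ from Lemma \ref{lift} with $r=(\rho(x_0),\xi_0)$, $Q=Q(x_0,\xi_0)$ and $M=M(x_0)$. All that follows is evaluated at $(x_0,\xi_0)$. Inequality \eqref{IC} says exactly that
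\[
\cL|\xi|^2=|\bar\sigma|^2+2(\xi_0,\bar b)\le c.
\]
By concavity of the square root, also $\cL|\xi|\le c/2\le c$. Hence $(v+\mu)\cL|\xi|^m\le cU$, and Lemma \ref{lift} gives
\begin{align*}
0\ge\cL V&=\cL U-(v+\mu)\cL|\xi|^m-Lv-m\,v_{(\sigma^k)}(\xi_0,\bar\sigma^k)\\
&\ge-N_1(|\ns S|+1)-Lv-N_1|\ns v|.
\end{align*}
Now insert the definition of $v$. By \eqref{squares}, the term $L|S|^2$ absorbs the multiples of $|\ns S|$, and we obtain
\begin{equation}\label{contra}
K\big(-L\Phi-N_1|\ns\Phi|\big)\le N_2,
\end{equation}
where $N_1\ge1$ and $N_2$ are independent of $\Lambda$ and $K$. With $\Lambda=N_1^2$,
\[
-L\Phi-N_1|\ns\Phi|=\Lambda e^{-\Lambda\psi}\Big(-L\psi+\frac\Lambda2|\ns\psi|^2-N_1|\ns\psi|\Big)\ge\frac\Lambda2e^{-\Lambda K_0}.
\]
So \eqref{contra} fails for a large $K=K(K_0,K_1,d,d_1)$. For this $K$ the maximum is attained on $\{\psi=\delta\}$. It remains to note that $-1\le v\le K$ and
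\[
\max_{|\xi|=1}|U|\le|T|\le\sqrt d\max_{|\xi|=1}|U|.\qedhere
\]
\end{proof}

We turn to the theorem. From now on constants may also depend on a bound $K_1$ for $\rho,Q,M$ in $D_{\delta_0}$.

\begin{proof}[Proof of \eqref{e1} in the smooth case]
Let $m\in\{1,2\}$ and assume \eqref{unit}. Lemmas \ref{boundary} and \ref{interior} give $X\le\frac12X+N$, so $X\le N$. Thus $|T|\le N$ outside $D^\lambda$, and $|Z|+\sqrt\psi\,|T|\le N$ in $D^\lambda$. In $D^\lambda$, writing $\xi=P\xi+(n,\xi)n$, we have
\[
|U|\le|Z||\xi|^m+3|T||\xi|^{m-1}|(n,\xi)|,\qquad |(n,\xi)|\le N|\psi_{(\xi)}|.
\]
Since the problem is linear, we conclude without assuming \eqref{unit} that in all of $D$
\begin{equation}\label{both}
|U|\le N|\xi|^{m-1}\Big(|\xi|+\frac{|\psi_{(\xi)}|}{\sqrt\psi}\Big)\big(|f|_{m,D}+|g|_{m,D}+|u|_{m-1,D}\big).
\end{equation}
Because $(L-c)\psi\le-1$ and $c\ge0$, the maximum principle gives
\begin{equation}\label{mp}
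|v|\le\max_{\partial D}|v|+\psi\,|Lv-cv|_{0,D}\quad\text{for all }v\in C^2(\bar D).
\end{equation}
In particular $|u|_{0,D}\le N(|f|_{0,D}+|g|_{0,D})$, and \eqref{both} with $m=1$ becomes \eqref{e1}.
\end{proof}

\begin{proof}[Proof of \eqref{e2} in the smooth case]
By \eqref{both} with $m=2$, it suffices to show that
\begin{equation}\label{lip}
|u|_{1,D}\le N\big(|f|_{1,D}+|g|_{2,D}\big).
\end{equation}
By \eqref{mp} and linearity we may assume that $|f|_{1,D}+|g|_{2,D}+|u|_{0,D}\le1$, and must prove that $|u_x|\le N$. Applied to $u-g$, \eqref{mp} gives $|u-g|\le N\psi$, so $|u_x|\le N$ on $\partial D$. By \eqref{squares} with $m=1$, the function $W=|u_x|^2$ satisfies $LW\ge-N_3(W+1)$. Choose $\lambda_1\le\lambda_0$ with $64N_3\lambda_1^2\le1$. By \eqref{e1}, $W\le N$ outside $D^{\lambda_1}$. Lemma \ref{strip}, with $\lambda=\lambda_1$ and $\delta=\lambda_1/2$, bounds $W$ inside $D^{\lambda_1}$ as well.
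\end{proof}

\begin{proof}[Proof of existence, uniqueness, and the estimates in general]
Let $f,g\in C^{1,1}(\bar D)$. Extend them to $\Rd$, increasing their norms at most by a factor $N(D)$ (see \cite[Chapter VI]{St}), and mollify. This gives smooth $f_j,g_j$ that converge to $f,g$ in $C^1(\bar D)$, with $|f_j|_{2,D}\le N|f|_{1,1,D}$ and $|g_j|_{2,D}\le N|g|_{1,1,D}$.

Let $\tilde\sigma_j,b_j,\tilde c_j$ be mollifications of $\sigma,b,c$ converging in $C^2(\bar D)$. Put $\sigma_j=(\tilde\sigma_j,j^{-1}I)$, a $d\times(d_1+d)$ matrix, and extend $Q$ by zeros to size $d_1+d$. Let $\delta_0$ be given by Lemma \ref{boundary} for the parameters $K_0+1$, $d$, $d_1+d$, $\lambda_0$. Since $\rho,Q,M$ are bounded in $D_{\delta_0}$, both sides of \eqref{IC} for $\sigma_j,b_j,\tilde c_j$ converge to the original ones, uniformly for $x\in D_{\delta_0}$ and $|y|=1$. So there are constants $\ve_j\to0$, $\ve_j\ge0$, such that \eqref{IC} holds in $D_{\delta_0}$ for $\sigma_j$, $b_j$ and $c_j=\tilde c_j+\ve_j$.

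The corresponding operator $L_j$ is uniformly elliptic, its coefficients are smooth, and $c_j\ge0$. By Schauder theory \cite[Theorems 6.14 and 6.17]{GT}, the problem $L_ju_j-c_ju_j+f_j=0$ in $D$, $u_j=g_j$ on $\partial D$, has a solution $u_j\in C^\infty(D)\cap C^2(\bar D)$. By Remark \ref{normalize}, for large $j$ we are in the smooth case with $K_0+1$ in place of $K_0$. Hence \eqref{e1}, \eqref{e2} and \eqref{lip} hold for $u_j,f_j,g_j$, uniformly in $j$.

A subsequence of $u_j$ therefore converges uniformly on $\bar D$, and weakly-$*$ in $W^{2,\infty}_{loc}(D)$, to some $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$. The estimates pass to the limit. So does the equation, because its coefficients converge uniformly. Lemma \ref{verify} shows that $v=u$ and also gives uniqueness. This proves part (2), and part (1) for $f,g\in C^{1,1}(\bar D)$.

Finally, let $f,g\in C^{0,1}(\bar D)$. Approximate them uniformly by smooth functions whose $C^{0,1}$ norms are at most $N(D)$ times as large. Since $E\tau\le\psi$, the corresponding functions \eqref{prob} converge to $u$ uniformly. They satisfy \eqref{e1} with a common constant, so $u$ is locally Lipschitz and satisfies \eqref{e1}.
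\end{proof}

\end{document}
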